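\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gt}{\widetilde G}

\begin{document}

\title[Maximum nullity in periodic graphs]
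      {Maximum nullity equals zero forcing number\\ in large periodic and vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the maximum nullity of a finite connected vertex-transitive graph
  equals its zero forcing number as soon as the order of the graph exceeds
  a fixed polynomial in its maximum nullity.
  The same equality holds for all large quotients of a connected periodic graph
  with finite zero forcing number, and the common value is twice the size of a minimum cut between the two ends.
  The matrices come from a new monotonicity theorem:
  the Colin de Verdi\`ere parameter $\nu$ does not increase under a Kelmans transformation along an edge.
  This theorem also gives a short proof of Hall's Delta Theorem.
  As applications we determine, beyond explicit thresholds, the maximum nullity of
  generalized Petersen graphs, twisted cylinders, and circulants.
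\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite simple graph.
We write $x\sim y$ when $x$ and $y$ are adjacent, and $N(x)$ for the set of neighbors of $x$.
Let $\cS(G)$ be the set of real symmetric matrices indexed by $V(G)$
whose off-diagonal nonzero entries are exactly at the edges of $G$.
The \emph{maximum nullity} $\M(G)$ is the largest nullity of a matrix in $\cS(G)$.
A matrix $A\in\cS(G)$ has the \emph{Strong Arnold Property}
if $X=0$ is the only symmetric matrix with $AX=0$ that vanishes on the diagonal and at the edges.
The parameter $\nu(G)$ of Colin de Verdi\`ere~\cite{CdV} is the largest nullity
of a positive semidefinite matrix in $\cS(G)$ with this property.

In zero forcing, some vertices start black and the others white,
and a black vertex with a single white neighbor \emph{forces} that neighbor to turn black.
The \emph{closure} $\cl(S)$ consists of the vertices that eventually turn black when we start from $S$.
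If $\cl(S)=V(G)$, then $S$ is a \emph{zero forcing set},
and $\Z(G)$ is the least size of such a set.
These notions also make sense for infinite graphs with finite degrees.
For finite graphs, \cite{AIM} gives the second inequality in
\begin{equation}\label{eq:chain}
  \nu(G)\le\M(G)\le\Z(G).
\end{equation}

Zero forcing was designed to compute $\M(G)$,
and the problem of deciding when $\M(G)=\Z(G)$ goes back to~\cite{AIM}.
Equality has been proved one family at a time, usually by writing down a matrix.
Examples are prisms and M\"obius ladders~\cite{AIM}, tori~\cite{Benson},
certain generalized Petersen graphs~\cite{Alameda},
and several families of circulants~\cite{DeaettMeyer,Duong}.
Duong et al.~\cite{Duong} ask whether it holds for all circulants.
Some restriction is needed, since the circulant $K_{3,3,3}$ has $\Z=7$, while $\M=6$ by~\cite{BHL}.
Recently Kim, Kim and Lee~\cite{KKL} showed that, under a window condition,
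the large quotients of a periodic graph with finite zero forcing number
have the same zero forcing number as the graph itself.
Their argument is combinatorial and gives no lower bound on $\M$.

In this paper, we produce the matrices for all such quotients, with no window condition.
Following~\cite{KKL}, an infinite graph $\Gt$ is \emph{periodic}
if its vertex set is partitioned into \emph{columns} $V_i$, $i\in\ZZ$,
and some automorphism $\sigma$ maps each $V_i$ onto $V_{i+1}$.
A \emph{shift by $n$} is any automorphism that maps each $V_i$ onto $V_{i+n}$.

\begin{mainthm}[Theorem~\ref{thm:periodic}]\label{thm:A}
  Let $\Gt$ be connected and periodic, with $q$ vertices in each column.
  Suppose the columns of adjacent vertices differ by at most $h$, where $h\ge 2$, and put $r=qh$.
  Let $t$ be the least number of vertices whose removal leaves two infinite components.
  Let $G=\Gt/\langle\tau\rangle$, where $\tau$ is a shift by $n\ge 2^7r^6$.
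  \begin{enumerate}
    \item[(a)] If $\Z(\Gt)$ is finite, then $\nu(G)=\M(G)=\Z(G)=\Z(\Gt)=2t$.
    \item[(b)] If $\Z(\Gt)$ is infinite, then $\M(G)\ge\lfloor n/(14r^2)\rfloor$.
  \end{enumerate}
\end{mainthm}

Thus the maximum nullity of the quotients either grows linearly,
or becomes constant and equal to the zero forcing number.
For vertex-transitive graphs, and so for all Cayley graphs, no cover has to be given in advance.

\begin{mainthm}[Corollary~\ref{cor:transitive}]\label{thm:B}
  There is an absolute constant $C$ such that every finite connected vertex-transitive graph $G$
  with $|V(G)|\ge(2\M(G))^C$ satisfies
  \[
    \nu(G)=\M(G)=\Z(G).
  \]
  The same holds if $|V(G)|\ge 2^{13}(\Z(G)+1)^7$.
\end{mainthm}

Both theorems rest on an inequality valid for all graphs.
For an edge $uv$, the \emph{compression} $G_{v\to u}$ is obtained from $G$
by replacing the edge $vw$ with $uw$ for every $w\in N(v)\setminus(N(u)\cup\{u\})$.
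This is the transformation of Kelmans~\cite{Kelmans}, restricted to adjacent pairs.

\begin{mainthm}[Theorem~\ref{thm:compression}]\label{thm:C}
  If $uv$ is an edge of $G$, then $\nu(G_{v\to u})\le\nu(G)$.
\end{mainthm}

Deleting $v$ from $G_{v\to u}$ gives the contraction of $uv$,
so this strengthens the monotonicity of $\nu$ under contraction~\cite{CdV}.
The gain is that a contraction loses the edges it makes parallel,
while a compression keeps them for later use.
Two compressions make two paths cross (Lemma~\ref{lem:split}),
and enough crossings produce a complete minor with $2t+1$ vertices (Theorem~\ref{thm:ring}).
Minors alone cannot do this, since the quotients in Theorem~\ref{thm:A} may be planar.
Theorem~\ref{thm:C} also implies in a few lines that $\nu(G)$ is at least the minimum degree of $G$
(Corollary~\ref{cor:delta}).
That statement contains Maehara's conjecture of 1987 and the Delta Conjecture.
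It was first proved by Hall~\cite{Hall}, by a different and much longer argument.

For the three families studied in~\cite{KKL} we obtain much smaller thresholds.

For the generalized Petersen graphs, we show that $\M(P(n,k))=2k+2$
when $k\ge 2$ and $n\ge(k+1)(3k+2)$ (Theorem~\ref{thm:gp}).
The value of $\Z$ was known for $n\ge 2k^2+1$~\cite{KKL,KMZ},
and the value of $\M$ in special cases~\cite{Alameda}.

For the twisted cylinders over a connected graph $H$ with $m$ vertices,
we show that $\M(C_n\,\square_\varphi H)=2m$ when $n\ge 14m^2$,
and when $n\ge 21m$ if $H$ has a Hamiltonian path (Theorem~\ref{thm:cylinder}).
The value of $\Z$ is from~\cite{KKL}.
The value of $\M$ was known for particular $H$ and $\varphi$~\cite{AIM,Benson,Duong}.

For the circulants whose least step is $1$ and whose greatest step is $a$,
we show that $\M=2a$ when $n\ge 21a^2$ (Theorem~\ref{thm:circulant}).
This was known when all of the steps $1,\ldots,a$ are present~\cite{DeaettMeyer}.

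\section{Compressions and Crossings}\label{sec:compressions}
In this section all graphs are finite.
We use two standard facts from~\cite{CdV}:
$\nu(H)\le\nu(G)$ whenever $H$ is a minor of $G$, and $\nu(K_m)=m-1$ for $m\ge 2$.

We identify symmetric matrices with quadratic forms.
Let $\cL(G)$ be the linear span of the monomials $x_w^2$ for $w\in V(G)$ and $x_wx_{w'}$ for $ww'\in E(G)$.
The positive semidefinite forms of a fixed rank make up a manifold $\cM$,
whose normal space at $A$ is $\{X:AX=0\}$.
Hence $A\in\cS(G)\cap\cM$ has the Strong Arnold Property
if and only if $\cL(G)$ and $\cM$ meet transversally at $A$; see~\cite{HLS}.
As in the proof of minor monotonicity, we use the stability of transversal intersections.
The degeneration below resembles vertex splitting in rigidity theory~\cite{Whiteley}.

\begin{theorem}\label{thm:compression}
  If $uv$ is an edge of $G$, then $\nu(G_{v\to u})\le\nu(G)$.
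\end{theorem}
\begin{proof}
  Let $G'=G_{v\to u}$, let $C=N(u)\cap N(v)$ and $P=N(v)\setminus(N(u)\cup\{u\})$,
  with neighborhoods taken in $G$.
  Let $A'\in\cS(G')$ attain $\nu(G')$,
  and let $\cM$ be the manifold of positive semidefinite forms with the rank of $A'$.
  For $\varepsilon\ne 0$, the substitution
  \[
    x_v=y_u+\varepsilon y_v,\qquad x_w=y_w\quad(w\ne v)
  \]
  defines a linear automorphism $\Phi_\varepsilon$ of the space of quadratic forms, and it preserves $\cM$.
  Since $uv$ is an edge, the space $\cL(G)$ has a basis consisting of its monomials that do not involve $x_v$,
  the monomials $x_vx_w$ with $w\in P$, and the forms
  \[
    \frac{(x_v-x_u)^2}{\varepsilon^2}\qquad\text{and}\qquad
    \frac{(x_v-x_u)x_w}{\varepsilon}\quad(w\in C\cup\{u\}).
  \]
  The map $\Phi_\varepsilon$ sends the displayed forms to $y_v^2$ and $y_vy_w$,
  and sends $x_vx_w$ to $y_uy_w+\varepsilon y_vy_w$.
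  Therefore
  \[
    \Phi_\varepsilon(\cL(G))=\Psi_\varepsilon(\cL(G')),
  \]
  where $\Psi_\varepsilon$ is the linear map on $\cL(G')$
  that replaces $y_uy_w$ by $y_uy_w+\varepsilon y_vy_w$ for $w\in P$ and fixes the other monomials.

  The map $\Psi_0$ is the inclusion, so it is transversal to $\cM$ at $A'$.
  By the implicit function theorem, for small $\varepsilon$ there are $B_\varepsilon\in\cL(G')$,
  tending to $A'$ as $\varepsilon\to 0$,
  such that $\Psi_\varepsilon(\cL(G'))$ meets $\cM$ transversally at $\Psi_\varepsilon(B_\varepsilon)$.
  Then $\cL(G)$ meets $\cM$ transversally at $A=\Phi_\varepsilon^{-1}\Psi_\varepsilon(B_\varepsilon)$.

  It remains to check that $A\in\cS(G)$.
  Let $b_{ww'}$ be the coefficient of $y_wy_{w'}$ in $B_\varepsilon$,
  and $a_{ww'}$ the coefficient of $x_wx_{w'}$ in $A$. Then
  \begin{gather*}
    a_{uv}=\frac{b_{uv}}{\varepsilon}-\frac{2b_{vv}}{\varepsilon^2},\qquad
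    a_{vw}=b_{uw}\quad(w\in P),\\
    a_{vw}=\frac{b_{vw}}{\varepsilon},\qquad
    a_{uw}=b_{uw}-\frac{b_{vw}}{\varepsilon}\quad(w\in C),
  \end{gather*}
  and $a_{ww'}=b_{ww'}$ for the other edges of $G$.
  The coefficients of $B_\varepsilon$ at the edges of $G'$ have nonzero limits.
  So does $b_{vv}$, because $A'$ is positive semidefinite and has a nonzero entry at $uv$.
  Hence $A$ is nonzero at every edge of $G$ when $\varepsilon$ is small.
\end{proof}

The next proof uses the reduction of a graph with a distinguished clique
that Mader applied to local connectivity~\cite{Mader}.
We only need to observe that it consists of compressions.

\begin{corollary}[Hall~\cite{Hall}]\label{cor:delta}
  If every vertex of $G$ has degree at least $d$, then $\nu(G)\ge d$.
\end{corollary}
\begin{proof}
  We prove that $\nu(G)\ge d$ whenever $G$ has a clique $K\ne V(G)$, possibly empty,
  such that every vertex outside $K$ has degree at least $d$.
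  We use induction on $|V(G)|+|V(G)\setminus K|$.

  Suppose some $x\notin K$ is adjacent to all of $K$.
  If $K\cup\{x\}=V(G)$, then $G$ is complete and has more than $d$ vertices.
  Otherwise we replace $K$ by $K\cup\{x\}$.

  Suppose there is no such $x$.
  Choose $v\in K$ and compress $v$ onto each of the other vertices of $K$ in turn.
  The set $K$ remains a clique, and the degrees outside $K$ do not change.
  Every $w\notin K$ is nonadjacent to some vertex of $K$, so an edge $vw$ is moved at some step.
  At the end $v$ has no neighbor outside $K$.
  We delete $v$ and apply the induction hypothesis and Theorem~\ref{thm:compression}.
\end{proof}

\begin{lemma}\label{lem:split}
  Suppose $v$ has distinct neighbors $a,b,c,d$ with $a\sim c$ and $a\sim d$.
  Let $G'$ be obtained from $G-v$ by adding the edges $ab$ and $cd$, if they are not present.
  Then $\nu(G')\le\nu(G)$.
\end{lemma}
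\begin{proof}
  After compressing $v$ onto $a$, the edge $ab$ is present, and $v$ is still adjacent to $c$ and $d$.
  After compressing $v$ onto $c$, the edge $cd$ is present.
  The resulting graph contains $G'$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=8mm, y=10mm,
      vertex/.style = {circle, fill=white, draw=black, inner sep=0pt, minimum size=1.8mm}]
    \draw[thick] (-0.6,1) -- (4.6,1);
    \draw[thick] (-0.6,0) -- (4.6,0);
    \draw (1,0) -- (2,1) -- (3,0) -- (4,1);
    \node[vertex, label=above:{$b$}] at (0,1) {};
    \node[vertex, fill=black, label=above:{$v$}] at (2,1) {};
    \node[vertex, label=above:{$d$}] at (4,1) {};
    \node[vertex, label=below:{$c$}] at (1,0) {};
    \node[vertex, label=below:{$a$}] at (3,0) {};
    \draw[->] (5.4,0.5) -- (6.4,0.5);
    \begin{scope}[shift={(7.8,0)}]
      \draw[thick] (-0.6,1) -- (0,1) -- (3,0) -- (4.6,0);
      \draw[thick] (-0.6,0) -- (1,0) -- (4,1) -- (4.6,1);
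      \draw (1,0) -- (3,0) -- (4,1);
      \node[vertex, label=above:{$b$}] at (0,1) {};
      \node[vertex, label=above:{$d$}] at (4,1) {};
      \node[vertex, label=below:{$c$}] at (1,0) {};
      \node[vertex, label=below:{$a$}] at (3,0) {};
    \end{scope}
  \end{tikzpicture}
  \caption{Lemma~\ref{lem:split} turns two parallel paths into two crossing paths.}
  \label{fig:cross}
\end{figure}

\section{Rings}\label{sec:rings}
Fix $t\ge 1$. A \emph{word} is a finite sequence of two-element subsets of $\ZZ_t=\{0,\ldots,t-1\}$.

\begin{definition}
  Let $\rho$ be a permutation of $\ZZ_t$.
  A \emph{system of tracks} with \emph{twist} $\rho$ in $G$ consists of disjoint paths $Q_i$, $i\in\ZZ_t$,
  each with at least three vertices,
  such that the last vertex of $Q_i$ is adjacent to the first vertex of $Q_{\rho(i)}$.
  An \emph{$\{i,j\}$-rung} is a path from an inner vertex of $Q_i$ to an inner vertex of $Q_j$
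  that has no other vertex on the tracks.
  For a word $w=e_1\cdots e_\ell$, a \emph{ring of type $(w,\rho)$} consists of such a system
  and disjoint rungs $R_1,\ldots,R_\ell$, where $R_s$ is an $e_s$-rung,
  such that each track meets its rungs in increasing order of their indices.
\end{definition}

An \emph{$i$-sweep} is a word whose letters are exactly the pairs that contain $i$,
in any order and possibly with repetitions.

\begin{lemma}\label{lem:clique}
  Let $t\ge 2$.
  Suppose $G$ has a ring of type $(w,\rho)$, where $\rho(i)=i-1$ and $w$ begins with $w_0w_1\cdots w_{2t}$,
  each $w_s$ being an $(s\bmod t)$-sweep.
  Then $K_{2t+1}$ is a minor of $G$.
\end{lemma}
\begin{proof}
  The tracks and the edges that join their ends form disjoint directed cycles.
  For $0\le s\le 2t$, cut the track $s\bmod t$ just before its first rung in $w_s$,
  and let $Y_s$ be the arc from this cut to the next cut on the same cycle.
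  If $s\le t$, the next cut is the one for $s+t$.
  If $s>t$, the arc passes to the track $(s-1)\bmod t$ and ends at the cut for $s-t-1$.
  So, with indices modulo $2t+1$, the arc $Y_s$ follows $Y_{s-t}$ and is adjacent to it.

  Let $1\le j\le t-1$. A rung of $w_s$ joins $Y_s$ to the track $(s-j)\bmod t$.
  If $s\ge j$, its end on that track lies in $Y_{s-j}$.
  If $s<j$, that end precedes the cut for $s-j+t$, so it lies in $Y_{s-j+2t+1}$.
  Thus $Y_s$ is joined to each of $Y_{s-1},\ldots,Y_{s-t}$, and any two of the $2t+1$ arcs are joined.
\end{proof}

The rungs available in a given graph usually join only a few pairs of tracks.
The next lemma lets us move the tracks past each other.

\begin{lemma}\label{lem:cross}
  Suppose $G$ has a ring of type $(w_1\,e\,e\,e\,w_2,\rho)$,
  and let $\theta$ be the transposition of the two elements of $e$.
  Then some graph $G'$ with $\nu(G')\le\nu(G)$ has a ring of type $(w_1\,e\,\theta(w_2),\rho\theta)$.
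\end{lemma}
\begin{proof}
  Let $e=\{i,j\}$.
  By contracting edges we may assume that the three rungs are edges $x_1y_1$, $x_2y_2$, $x_3y_3$,
  where $x_1,x_2,x_3$ are consecutive on $Q_i$ and $y_1,y_2,y_3$ are consecutive on $Q_j$.
  Contract $x_1x_2$ to a vertex $v$ and $y_2y_3$ to a vertex $a$.
  Let $c=y_1$ and $d=x_3$, and let $b$ be the vertex before $v$ on $Q_i$ (Figure~\ref{fig:cross}).
  Apply Lemma~\ref{lem:split}.
  The new track $i$ follows $Q_i$ up to $b$ and then $Q_j$ from $a$.
  The new track $j$ follows $Q_j$ up to $c$ and then $Q_i$ from $d$.
  The edge $ad$ is the remaining $e$-rung.
\end{proof}

\begin{theorem}\label{thm:ring}
  Let $\Gamma$ be a connected graph on $\ZZ_t$, and let $\rho$ be a permutation of $\ZZ_t$.
  There is a word $w$ of at most $14t^2-3$ edges of $\Gamma$
  such that every graph $G$ with a ring of type $(w,\rho)$ has $\nu(G)\ge 2t$.

  If $\Gamma$ is the path $0,1,\ldots,t-1$, then $w$ can be obtained by tripling each letter
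  of a subword of $\bigl(\{0,1\}\{1,2\}\cdots\{t-2,t-1\}\bigr)^{3t}$.
\end{theorem}
\begin{proof}
  If $t=1$, a ring contains a cycle, so the empty word will do. Let $t\ge 2$.
  Place a token $i$ on each vertex $i$ of $\Gamma$.
  Read a sequence $e_1,\ldots,e_m$ of edges as a list of moves,
  where the move $e_s$ exchanges the tokens at the ends of $e_s$.
  Let $w'$ list the pairs of tokens that are exchanged,
  and let $\lambda(i)$ be the final position of token $i$.
  Put $w=e_1e_1e_1\cdots e_me_me_m$.
  If $G$ has a ring of type $(w,\rho)$, we apply Lemma~\ref{lem:cross} to the triples in order.
  The new track $i$ follows token $i$,
  so we obtain a graph $G'$ with $\nu(G')\le\nu(G)$ and a ring of type $(w',\rho\lambda)$.
  By Lemma~\ref{lem:clique}, it suffices to choose the moves so that
  $w'$ begins with the required $2t+1$ sweeps and $\rho\lambda(i)=i-1$.

  To obtain an $i$-sweep, walk token $i$ around a spanning tree of $\Gamma$ in depth-first order.
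  This takes $2(t-1)$ moves and exchanges token $i$ with every other token.
  After the sweeps, any prescribed $\lambda$ can be reached in at most $t(t-1)/2$ moves:
  bring the correct token to a leaf of the tree, remove that leaf, and repeat.
  The length of $w$ is at most $6(2t+1)(t-1)+3t(t-1)/2\le 14t^2-3$.

  On the path, the moves $\{0,1\},\ldots,\{t-2,t-1\}$ carry the first token past all the others,
  which each move down one place.
  So $2t+1$ such passes give the required sweeps.
  By bubble sort, any prescribed $\lambda$ is then reached by a subword of $t-1$ further passes.
\end{proof}

\begin{corollary}\label{cor:grid}
  Let $\Gamma$ be a connected graph on $\ZZ_t$.
  Suppose $G$ has a system of $t$ tracks with at least $L$ vertices each,
  and the $l$th vertices of $Q_i$ and $Q_j$ are adjacent whenever $ij\in E(\Gamma)$ and $1\le l\le L$.
  If $L\ge 14t^2$, or if $L\ge 21t$ and $\Gamma$ has a Hamiltonian path, then $\nu(G)\ge 2t$.
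\end{corollary}
\begin{proof}
  We find the ring of Theorem~\ref{thm:ring}.
  In the first case, take the $s$th rung at level $l=s+1$.
  In the second case, number the tracks along the Hamiltonian path.
  Give the letter $\{i,i+1\}$ of pass $s$, where $0\le s<3t$, the time $j=2s+i\le 7t-4$,
  and take its three rungs at the levels $3j+2$, $3j+3$ and $3j+4$.
  The letters that contain a given track have strictly increasing times, so these rungs form a ring.
\end{proof}

\section{Periodic Covers}\label{sec:periodic}
In this section $\Gt$, $\sigma$, $q$, $h$, $r=qh$ and $t$ are as in Theorem~\ref{thm:A}.
We write $V[a,b]$ for the union of the columns $V_a,\ldots,V_b$, and similarly for infinite intervals.
A \emph{window} is a union of $h$ consecutive columns. No edge jumps over a window.
If $\tau$ is a shift by $n>2h$, then the projection $\pi\colon\Gt\to G=\Gt/\langle\tau\rangle$
is a covering map, and it sends zero forcing sets to zero forcing sets~\cite[Lemmas~3.1 and~3.2]{KKL}. Hence
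\begin{equation}\label{eq:upper}
  \Z(G)\le\Z(\Gt).
\end{equation}

\begin{lemma}\label{lem:connected}
  If $b\ge a+h-1$, then $V[a,b]$ lies in one connected component of $V[a-r,b+r]$.
\end{lemma}
\begin{proof}
  Consecutive windows overlap, so it is enough to treat $W=V[1,h]$.
  For $j\ge 0$, let $\Pi_j$ be the partition of $W$ given by the components of $V[1,h+j]$.
  The partition $\Pi_{j+1}$ is determined by the partition $\sigma(\Pi_j)$ of $V[2,h+1]$
  and the edges inside $V[1,h+1]$, by a rule that does not depend on $j$.
  So the sequence is constant once two consecutive terms agree.
  It can only become coarser and $|W|=r$, so it is constant from $j=r$ on.
  Thus two vertices of $W$ that are joined in $V[1,\infty)$ are joined in $V[1,h+r]$.
  The same argument applies on the left.
  Any two vertices of $W$ are joined by a path in $\Gt$,
  and its visits to $W$ cut it into pieces that lie in $V[1,\infty)$ or in $V(-\infty,h]$.
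\end{proof}

By the lemma, when a finite set is removed, all columns far to the left lie in one component,
and so do all columns far to the right.
We call the set a \emph{cut} if these two components differ.
Then $t$ is the least size of a cut, and $1\le t\le r$ since a window is a cut.

\begin{proposition}\label{prop:lower}
  If $\tau$ is a shift by $n\ge 2^7r^6$, then $\nu(\Gt/\langle\tau\rangle)\ge 2t$.
\end{proposition}
\begin{proof}
  Let $S$ be a cut of size $t$. We first bound its width.
  Suppose $3r$ consecutive columns miss $S$ and split it into nonempty parts, $S_1$ on the left and $S_2$ on the right.
  By Lemma~\ref{lem:connected}, a window $W$ in the middle of these columns lies in one component of $\Gt-S$.
  Since $S_1$ is not a cut, some path from the far left to the far right avoids $S_1$,
  and up to its first vertex in $W$ it avoids $S$.
  In the same way $W$ is joined to the far right in $\Gt-S$, which is a contradiction.
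  So we may assume $S\subseteq V[1,3r^2]$.

  Let $U$ be the complement of the left infinite component of $\Gt-S$.
  By Lemma~\ref{lem:connected},
  \[
    V[3r^2+r+1,\infty)\subseteq U\setminus S
    \qquad\text{and}\qquad U\subseteq V[1-r,\infty).
  \]
  Put $p=8r^2$, and let $\gamma$ be a shift by at least $p$. Then $\gamma U\subseteq U\setminus S$.
  A finite set that meets all paths from $S$ to $\gamma S$ is a cut.
  By Menger's theorem there are $t$ disjoint paths from $S$ to $\gamma S$,
  and they meet these two sets only at their ends.
  Such a path cannot leave $U$, and it enters $\gamma U$ only at its last vertex.

  Take $\gamma=\sigma^p$, and let $D_j=\sigma^{pj}U\setminus\sigma^{p(j+1)}U$.
  The sets $D_j$ are disjoint, and the translates of the $t$ paths under the powers of $\sigma^p$
  join up into $t$ disjoint two-way infinite paths $T_i$, $i\in\ZZ_t$, which are permuted by $\sigma^p$.
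  Let $\Gamma$ be the graph on $\ZZ_t$ in which $i\sim i'$
  if some path in $D_0$ joins $T_i$ to $T_{i'}$ and has no inner vertex on any of the $t$ paths.
  The set $D_0$ contains $V[3r^2+r+1,p-r]$, which has at least $3r$ columns.
  By Lemma~\ref{lem:connected}, some component of $D_0$ contains a window, and so it meets every $T_i$.
  Hence $\Gamma$ is connected.
  Any two of the paths $T_i$ are both fixed by $\sigma^{pm}$ for some $m$ with $1\le m\le t^2$.
  So for each edge of $\Gamma$, a path joining the corresponding pair occurs
  in at least one of any $t^2$ consecutive sets $D_j$.

  Let $N=(14t^2-3)t^2+2$. Then $(N+1)p\le 112r^6\le n$.
  Follow the paths $T_i$ from $S$ to $\sigma^{pN}S$.
  Continue them to $\tau S$ by the argument above, applied to the cut $\sigma^{pN}S$ and the shift $\tau\sigma^{-pN}$,
  and drop their last vertices.
  These paths lie in $U\setminus\tau U$, on which $\pi$ is injective.
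  Since $\pi(\tau S)=\pi(S)$, they project to a system of tracks, with some twist $\rho$.
  Let $w$ be the word given by Theorem~\ref{thm:ring} for $\Gamma$ and $\rho$.
  Choose its $s$th rung in a set $D_j$ with $(s-1)t^2<j\le st^2$.
  This gives a ring of type $(w,\rho)$ in the quotient.
\end{proof}

We turn to forcing. The \emph{boundary} $\partial X$ is the set of vertices of $X$ with a neighbor outside $X$,
and $X$ is \emph{stalled} if $\cl(X)=X$.
A force removes the forcing vertex from the boundary of the black set and adds at most one vertex to it.
So $|\partial\cl(X)|\le|\partial X|$ when $\partial X$ is finite, as in~\cite[Proposition~2.7]{KKL}.
The next two lemmas also hold with left and right interchanged.
The first one runs forces backwards, as in the reversal of forcing chains in~\cite{Barioli2010}.

\begin{lemma}\label{lem:2t}
  If $V(-\infty,0]$ is a zero forcing set of $\Gt$, then $\Z(\Gt)\le 2t$.
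\end{lemma}
\begin{proof}
  Start from $V(-\infty,0]$ and perform the forces one at a time, at times $1,2,\ldots$,
  so that every vertex eventually turns black.
  The forces link up into disjoint \emph{chains}, in which each vertex forces the next.
  There are finitely many, since they start in $\partial V(-\infty,0]$, and they cover $V[1,\infty)$.
  A cut of size $t$ placed far to the right meets every infinite chain, so at most $t$ chains are infinite.
  From now on we consider only the infinite chains and their vertices.

  Let $I(v)$ be the set of times $s\ge 0$ such that, after $s$ forces, $v$ is black and has not yet forced.
  Along each chain these intervals partition the nonnegative integers.
  When a vertex forces, its neighbors other than its successor are already black.
  Therefore, if $v\sim v'$ and $v,v'$ are not consecutive on a chain, then $I(v)\cap I(v')\ne\emptyset$.
  Let $A(a,b)$ be the set of vertices $v$ such that $I(v)$ meets $[a,b]$.
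  Choose $s_0$ so large that all neighbors of $A(s_0,\infty)$ lie on the infinite chains.
  We say a chain \emph{moves} in $[a,b]$ if it has at least two vertices in $A(a,b)$.

  Suppose $s_0\le a\le b$ and, in a new game, $A(a,b)$ is black.
  The set $A(a,b+1)$ has at most one further vertex $v'$, the successor of some $v$.
  If its chain moves in $[a,b]$, then $I(v)\subseteq[a+1,b]$.
  So all neighbors of $v$ other than $v'$ are in $A(a,b)$, and $v'$ turns black.
  Symmetrically, if $a>s_0$, then $A(a-1,b)$ has at most one further vertex,
  and it turns black if its chain moves in $[a,b]$.
  We call these two steps \emph{extensions}.

  We claim the following for $s_0\le a\le b$.
  Let $J$ be a set of chains that move in $[a,b]$,
  and suppose the vertices of $A(a,b)$ on the other chains are black.
  Then coloring $2|J|$ more vertices suffices to turn $A(a,b)$ black.
  This is clear for $J=\emptyset$.
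  Otherwise let $[a',b']\subseteq[a,b]$ be minimal such that all chains of $J$ move in it.
  Some chain of $J$ does not move in $[a'+1,b']$, so it has exactly two vertices in $A(a',b')$.
  Color them. By induction, $2|J|-2$ more vertices turn $A(a',b')$ black.
  Now enlarge $[a',b']$ to $[a,b]$ one step at a time.
  Each new vertex either is black already, or lies on a chain of $J$ and turns black by an extension.
  This proves the claim.

  Apply the claim to all the chains, with $a=s_0$ and $b$ large, and keep extending to the right.
  We find at most $2t$ vertices whose closure contains $A(s_0,\infty)$, and hence some $V[i,\infty)$.
  For large $a$ we have $A(a,\infty)\subseteq V[i+1,\infty)$,
  and extensions to the left give $A(s_0,\infty)\subseteq\cl(A(a,\infty))$.
  So $\cl(V[i+1,\infty))$ contains $V[i,\infty)$.
  By periodicity, $V[i,\infty)$ is a zero forcing set.
\end{proof}

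\begin{lemma}\label{lem:stall}
  If $V(-\infty,0]$ is not a zero forcing set, then its closure lies in $V(-\infty,6r^2-1]$.
\end{lemma}
\begin{proof}
  Let $X=\cl(V(-\infty,0])$, so that $|\partial X|\le r$.
  By Lemma~\ref{lem:connected}, if $X$ meets $V[a,b]$, where $b\ge a+h-1$,
  and $\partial X$ misses $V[a-r,b+r]$, then $V[a,b]\subseteq X$.

  If $X$ met arbitrarily large columns, it would therefore contain $V[c,\infty)$ for some $c>0$.
  Since $\sigma^{-c}X=\cl(V(-\infty,-c])\subseteq X$, it would contain every vertex.
  So $X$ meets a last column $m$.

  Suppose $m\ge 4r(r+1)$.
  Then some $4r$ consecutive columns of $V[1,m]$ miss $\partial X$.
  Let $V[a,b]$ be the middle $2r$ of them.
  A chain of forces leads from $V(-\infty,0]$ to column $m$, so $X$ meets $V[a,b]$ and hence contains it.
  Let $Y=X\cup V(-\infty,b]$.
  A vertex of $\partial Y$ lies, with all its neighbors, in $V[a,\infty)$, where $X$ and $Y$ agree.
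  So $Y$ is stalled, and it contains $\cl(V(-\infty,b])=\sigma^bX$.
  But $\sigma^bX$ meets column $m+b$ and $Y$ does not.
  Hence $m<4r(r+1)\le 6r^2$.
\end{proof}

\begin{theorem}\label{thm:periodic}
  Let $G=\Gt/\langle\tau\rangle$, where $\tau$ is a shift by $n\ge 2^7r^6$.
  \begin{enumerate}
    \item[(a)] If $\Z(\Gt)$ is finite, then $\nu(G)=\M(G)=\Z(G)=\Z(\Gt)=2t$.
    \item[(b)] If $\Z(\Gt)$ is infinite, then $\M(G)\ge\lfloor n/(14r^2)\rfloor$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If $\Z(\Gt)$ is finite, then $V(-\infty,0]$ contains a zero forcing set.
  By Proposition~\ref{prop:lower}, \eqref{eq:chain}, \eqref{eq:upper} and Lemma~\ref{lem:2t},
  \[
    2t\le\nu(G)\le\M(G)\le\Z(G)\le\Z(\Gt)\le 2t.
  \]

  Suppose $\Z(\Gt)$ is infinite.
  By Lemmas~\ref{lem:2t} and~\ref{lem:stall}, the closures of $V(-\infty,0]$ and $V[13r^2,\infty)$
  lie on opposite sides of $V[6r^2,7r^2]$.
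  No edge joins them, so their union is stalled.
  Its complement $F\subseteq V[1,13r^2]$ is a \emph{fort}:
  it is nonempty, and no vertex outside $F$ has exactly one neighbor in $F$.
  The sets
  \[
    F_j=\pi(\sigma^{14r^2j}F),\qquad 0\le j<\lfloor n/(14r^2)\rfloor,
  \]
  are forts of $G$. They are disjoint and no edge joins two of them.
  We make their indicator vectors null vectors in the usual way; compare~\cite{FHMZ}.
  For each vertex $y\notin F_j$ with neighbors in $F_j$,
  give the edges from $y$ to $F_j$ nonzero weights with sum $0$.
  No edge is treated twice. Give all other edges weight $1$.
  For $x\in F_j$, choose the diagonal entry so that row $x$ has sum $0$ over $F_j$.
  The resulting matrix lies in $\cS(G)$ and annihilates the indicator vector of every $F_j$.
\end{proof}

\section{Generalized Petersen Graphs}\label{sec:gp}
For $n>2k$, the graph $P(n,k)$ has vertices $u_i$ and $v_i$ for $i\in\ZZ_n$,
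with $u_i\sim u_{i+1}$, $u_i\sim v_i$ and $v_i\sim v_{i+k}$.
Here we can place the crossings much more economically than in Section~\ref{sec:rings}.

\begin{theorem}\label{thm:gp}
  Let $k\ge 2$ and $n\ge(k+1)(3k+2)$. Then
  \[
    \nu(P(n,k))=\M(P(n,k))=\Z(P(n,k))=2k+2.
  \]
\end{theorem}
\begin{proof}
  By~\cite[Theorem~2.2]{Alameda}, $\Z(P(n,k))\le 2k+2$, so we need only bound $\nu$ from below.
  Choose $N\equiv n\pmod k$ with $2k+3\le N\le 3k+2$.
  Then $n-N(k+1)$ is a nonnegative multiple of $k$.
  So there are integers $d_s$, $s\in\ZZ$, such that $d_{s+N}=d_s+n$
  and each difference $d_s-d_{s-1}$ is at least $k+1$ and congruent to $1$ modulo $k$. Put
  \begin{align*}
    B_s&=\{u_i:d_{s-1}<i\le d_s\},\\
    X_s&=\{v_{d_s},v_{d_s+k}\},\\
    Q_s&=\{v_i:i\equiv d_s\ (\mathrm{mod}\ k),\ d_s+2k\le i\le d_{s+k}-k\}.
  \end{align*}
  We have $d_{s+k}\equiv d_s\pmod k$ and $d_{s+k}-d_s\ge k(k+1)\ge 3k$.
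  Hence these sets, for $s\in\ZZ_N$, are nonempty and connected and partition the vertices.
  Contract them to vertices $b_s$, $x_s$ and $q_s$.

  We have $b_s\sim b_{s+1}$, and $x_s$ is adjacent to $b_s$, $b_{s+1}$, $q_{s-k}$ and $q_s$.
  Also $q_s\sim b_{s+j}$ for $2\le j\le k$.
  Indeed, some $i\equiv d_s\pmod k$ satisfies $d_{s+j-1}<i<d_{s+j}$,
  and then $d_s+k<i<d_{s+k}$, so $v_i\in Q_s$ and $u_i\in B_{s+j}$.

  In particular $b_s$ is adjacent to $b_{s+1}$ and $q_{s-k}$.
  By Lemma~\ref{lem:split} we may delete each $x_s$ and add the edges $b_sq_s$ and $b_{s+1}q_{s-k}$.
  Now contract each $b_sq_s$ to a vertex $y_s$.
  Then $y_s\sim y_{s+j}$ for $1\le j\le k+1$.
  Since $N\ge 2k+3$, every $y_s$ has degree at least $2k+2$, and Corollary~\ref{cor:delta} applies.
\end{proof}

\section{Twisted Cylinders and Circulants}\label{sec:families}
Let $H$ be a finite connected graph with an automorphism $\varphi$.
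The \emph{twisted cylinder} $C_n\,\square_\varphi H$ is obtained from $P_n\,\square\,H$,
with vertex set $\{0,\ldots,n-1\}\times V(H)$, by joining $(n-1,x)$ to $(0,\varphi(x))$ for each $x\in V(H)$.

\begin{theorem}\label{thm:cylinder}
  Let $H$ have $m$ vertices, and let $G=C_n\,\square_\varphi H$.
  If $n\ge 14m^2$, or if $n\ge 21m$ and $H$ has a Hamiltonian path, then $\nu(G)=\M(G)=\Z(G)=2m$.
\end{theorem}
\begin{proof}
  Two consecutive copies of $H$ form a zero forcing set.
  For the lower bound, apply Corollary~\ref{cor:grid} to the tracks $\{0,\ldots,n-1\}\times\{x\}$,
  with $\Gamma=H$ and $L=n$.
\end{proof}

For a set $D$ of positive integers, the circulant $C_n(D)$ has vertex set $\ZZ_n$,
with $i\sim i\pm d$ for $d\in D$.

\begin{theorem}\label{thm:circulant}
  Suppose $\{1,a\}\subseteq D\subseteq\{1,\ldots,a\}$, and let $G=C_n(D)$ with $n\ge 21a^2$.
  Then $\nu(G)=\M(G)=\Z(G)=2a$.
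\end{theorem}
\begin{proof}
  Any $2a$ consecutive vertices form a zero forcing set.
  The residue classes modulo $a$ in $\{0,\ldots,n-1\}$ form a system of $a$ tracks,
  and consecutive vertices give the rungs.
  Apply Corollary~\ref{cor:grid}, with $\Gamma$ a path and $L=\lfloor n/a\rfloor$.
\end{proof}

The thresholds $(k+1)(3k+2)$, $21m$ and $21a^2$ have the right order of magnitude.
Indeed, for $k,a\ge 3$ we have $\Z(P(k^2-k+1,k))\le 2k$ by the proof of~\cite[Proposition~5.5]{KKL}
and $\Z(C_{a^2}(1,a))<2a$ by~\cite[Corollary~4.11]{Duong},
while $\Z(C_n\,\square\,P_m)<2m$ for $n<2m$ by~\cite[Theorem~3.8]{AIM}.
Our constants are larger than those known for $\Z$ alone,
and we do not settle the question in~\cite{KKL} about the best leading coefficients.

\section{Vertex-Transitive Graphs}\label{sec:transitive}
In this section $G$ is finite, connected and vertex-transitive, and $\tw(G)$ is its treewidth.
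We say $G$ is \emph{$(s,g)$-ring-like} if $V(G)$ is partitioned into cyclically ordered blocks of size $s$,
every automorphism permutes the blocks by a rotation or a reflection,
and adjacent vertices lie in blocks at cyclic distance at most $g$.
Here $s$ and $g$ are positive integers.
We use two known results.
\begin{enumerate}
  \item[(DM)] For every positive integer $\ell$, either $\tw(G)\ge\ell$, or $\diam(G)<31(\ell+1)^2$,
    or $G$ is $(s,g)$-ring-like with $2sg\le\ell$ (DeVos and Mohar~\cite[Section~1]{DM}).
  \item[(BS)] Every set $A$ with $|A|\le|V(G)|/2$ has at least $|A|/(\diam(G)+1)$ neighbors outside $A$
    (Babai and Szegedy~\cite{BS}).
\end{enumerate}

\begin{lemma}\label{lem:unroll}
  If $G$ is $(s,g)$-ring-like with $m>2g$ blocks, then $G$ is the quotient by a shift
  of a connected periodic graph that has at most $2s$ vertices in each column,
  and in which the columns of adjacent vertices differ by at most $g$.
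\end{lemma}
\begin{proof}
  Let $\widehat G$ have the vertices $(x,i)$, where $i\in\ZZ$ and $x$ lies in block $i\bmod m$,
  with $(x,i)\sim(y,j)$ if $x\sim y$ and $|i-j|\le g$.
  Then $G=\widehat G/\langle\tau\rangle$ for $\tau(x,i)=(x,i+m)$.
  Call an automorphism of $\widehat G$ a \emph{translation by $e$} if it adds $e$ to every second coordinate.
  The automorphisms of $G$ act transitively on the blocks, so they induce at least $m/2$ rotations,
  and hence the rotation by $2$. This lifts to a translation $\gamma$ by $2$.

  Let $\Gt$ be a component of $\widehat G$.
  Since $G$ is connected, every component has the form $\tau^j\Gt$.
  If $\Gt$ were finite, then $\gamma\Gt=\tau^j\Gt$ would give $2=jm$, which is impossible.
  So $\Gt$ is infinite, and there is a least $c\ge 1$ with $\tau^c\Gt=\Gt$.
  Then $\widehat G$ has $c$ components and $G=\Gt/\langle\tau^c\rangle$.
  Some $\gamma^j$ with $1\le j\le c$ preserves $\Gt$.
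  So the amounts of the translations that preserve $\Gt$ form a group $e\ZZ$,
  where $1\le e\le 2c$ and $e$ divides $cm$.
  Divide $\Gt$ into columns, each consisting of $e$ consecutive values of the second coordinate.
  Then $\Gt$ is periodic and $\tau^c$ is a shift by $cm/e$.
  Since $|V(G)|=sm$, each column has $se/c\le 2s$ vertices.
\end{proof}

\begin{theorem}\label{thm:transitive}
  Let $k$ be an integer with $\tw(G)\le k$ and $\M(G)\le k$.
  If $|V(G)|\ge 2^{13}(k+1)^7$, then $\nu(G)=\M(G)=\Z(G)$.
\end{theorem}
\begin{proof}
  Since $\tw(G)\le k$, we can remove at most $k+1$ vertices
  so that each remaining component has at most $|V(G)|/2$ vertices.
  Some union $A$ of these components has between $|V(G)|/4$ and $|V(G)|/2$ vertices.
  By (BS),
  \[
    \diam(G)+1\ge\frac{|V(G)|}{4(k+1)}>31(k+2)^2.
  \]
  So (DM) with $\ell=k+1$ shows that $G$ is $(s,g)$-ring-like with $2sg\le k+1$.
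  By Lemma~\ref{lem:unroll}, we are in the setting of Section~\ref{sec:periodic} with $q\le 2s$ and $h=g+1$.
  Here $r\le 4sg\le 2(k+1)$, and the shift is by
  \[
    n=|V(G)|/q\ge 2^{13}(k+1)^6\ge 2^7r^6.
  \]
  Since $\lfloor n/(14r^2)\rfloor>k\ge\M(G)$, case~(b) of Theorem~\ref{thm:periodic} cannot occur.
  Case~(a) gives the result.
\end{proof}

\begin{corollary}\label{cor:transitive}
  There is an absolute constant $C$ such that $\nu(G)=\M(G)=\Z(G)$
  whenever $|V(G)|\ge(2\M(G))^C$ or $|V(G)|\ge 2^{13}(\Z(G)+1)^7$.
\end{corollary}
\begin{proof}
  By~\cite{Barioli2013}, $\tw(G)\le\Z(G)$, so we may take $k=\Z(G)$ in Theorem~\ref{thm:transitive}.
  This proves the second case.

  By the theorem of Chekuri and Chuzhoy~\cite{CC}, there is an integer $c$ such that, for $\ell\ge 2$,
  every graph of treewidth at least $\ell^c$ has the $\ell\times\ell$ grid as a minor.
  Let $m=\M(G)$.
  The outer $m$ concentric cycles of the $23m\times 23m$ grid give a minor $C_{21m}\,\square\,P_m$,
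  for which $\nu=2m>\nu(G)$ by Theorem~\ref{thm:cylinder}.
  Hence $\tw(G)<(23m)^c$, and we may take $k=(23m)^c$.
\end{proof}

The exponent $7$ comes from the wasteful choice of rungs in Proposition~\ref{prop:lower}.
For the circulants of Theorem~\ref{thm:circulant}, the exponent $2$ is enough.

\medskip
\noindent\textbf{Question.}
Is there a constant $C$ such that $\M(G)=\Z(G)$
for every connected vertex-transitive graph with at least $C\,\Z(G)^2$ vertices?

\end{document}
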